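\documentclass[aps,preprint,amssymb,amsmath]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sL}{\mathsf{L}}
\begin{document}
\title{Decaying neutralino dark matter with oscillating neutrinos in anomalous $U(1)_H$ models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
An anomalous $U(1)_H$ broken by one flavon can replace R-parity and give the neutralino a cosmological lifetime. We determine, to all orders in the flavon expectation value, when this is compatible with neutrino oscillations. The leptophilic trilinear models proposed in this framework are excluded, since each of them prevents one lepton flavor from oscillating. With Majorana neutrinos the neutralino is either stable or too short lived. An observable decay of TeV-scale neutralino dark matter requires Dirac neutrinos and a residual $Z_3$, and for scalars below about 100~TeV the final state must be three neutrinos. We compute this decay and give charge assignments that cancel the mixed anomalies, account for the fermion masses, protect the proton and yield lifetimes near $10^{28}$~s. If the neutrino Yukawa couplings come from the superpotential, a lifetime far above the age of the Universe is forced by the neutrino masses and the usual bound on the charges.
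\end{abstract}
\maketitle

\section{Introduction}
\label{sec:int}

Gamma-ray and neutrino telescopes now test dark matter (DM) lifetimes ten orders of magnitude longer than the age of the Universe. The isotropic gamma-ray background requires $\tau\gtrsim(1\text{--}5)\times10^{28}$~s for decays into quarks, charged leptons or bosons \cite{Blanco}, while the limits on TeV-scale decays into neutrinos are weaker \cite{Arguelles}. A neutralino can have such a lifetime if R-parity is broken by extremely small couplings \cite{Barbieri,Baltz,Huber}, whose size then calls for an explanation.

Aristizabal Sierra, Restrepo and Zapata \cite{ARZ} proposed to explain it with the anomalous Froggatt-Nielsen (FN) symmetry $U(1)_H$ \cite{FN} that accounts for the charged fermion masses. They showed that bilinear R-parity violation makes the neutralino decay too fast, and listed the patterns of trilinear couplings that survive when the bilinear charges are fractional. Their main models have a single coupling $\lambda_{ijk}$, of a size suited to the cosmic-ray positron data of the time. Neutrino masses were left out of that analysis.

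Other work on the same framework includes neutrino masses but has no decaying neutralino DM. With Majorana neutrinos, models have been built that leave unbroken matter parity \cite{DMT}, baryon triality \cite{B3} or proton hexality \cite{P6}, the three anomaly-free discrete symmetries found in Refs.~\cite{IR,DLT}. Dirac neutrinos can also be obtained from an anomalous $U(1)$ \cite{Gogoladze}. They admit infinitely many discrete symmetries, classified by Luhn and Thormeier \cite{LT} for family-universal charges. One of these, matter triality, has been derived from a flavor $U(1)$ in a seesaw model \cite{M3}. The closest work to ours is that of Florez {\it et al.} \cite{Florez}, who combined Dirac neutrinos with baryon number violation. Their lightest superpartner decays inside colliders, and the possibility of hadronically decaying DM is mentioned but not pursued. We know of no single-flavon model that has both neutrino oscillations and decaying neutralino DM.

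Here we find all the ways in which the two can coexist, for operators of any dimension. The answer depends only on the denominator of one charge, and for an observable decay this denominator must be three. This rules out the leptophilic models of Ref.~\cite{ARZ} and leads to a different minimal model. In it R-parity is broken by a term cubic in the right-handed neutrinos, and the decay amplitude is proportional to the neutrino mass. The discrete symmetries that appear are those of Refs.~\cite{DLT,LT}. What is new is the classification of neutralino decays, the models, and the bound on their lifetime. Our selection rules are exact, whereas lifetimes carry the order one uncertainties of any FN model.

Section~\ref{sec:charges} derives the classification. Section~\ref{sec:decay} computes the decay into three neutrinos and presents two complete charge assignments. We conclude in Sec.~\ref{sec:summary}, and solve the anomaly conditions in the Appendix.

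\section{R-parity violation with oscillating neutrinos}
\label{sec:charges}

Below $M_P=2.4\times10^{18}$~GeV we consider the fields of the minimal supersymmetric standard model (MSSM), a flavon of $H$--charge $-1$ with $\theta=\langle\phi\rangle/M_P\simeq0.22$, and any number of singlets $\widehat S_r$ that couple to $\widehat L_i\widehat H_u$. The superpotential contains
\begin{align}
W={}&\mu_\alpha\widehat L_\alpha\widehat H_u+h^u_{ij}\widehat H_u\widehat Q_i\widehat u_j
+\lambda_{\alpha\beta k}\widehat L_\alpha\widehat L_\beta\widehat l_k
+\lambda'_{\alpha jk}\widehat L_\alpha\widehat Q_j\widehat d_k
+\lambda''_{ijk}\widehat u_i\widehat d_j\widehat d_k\nonumber\\
&+y_{ir}\widehat L_i\widehat H_u\widehat S_r+\tfrac12M_{rs}\widehat S_r\widehat S_s
+\tfrac16\kappa_{rst}\widehat S_r\widehat S_s\widehat S_t\,,
\label{eq:W}
\end{align}
with $\widehat L_0=\widehat H_d$, together with every other operator that the symmetries allow. As in Ref.~\cite{ARZ}, a field and its $H$--charge share a symbol, $n_\alpha=L_\alpha+H_u$, $N=n_1+n_2+n_3$, and $\tan\beta\sim\theta^{x-3}$ with $x=0,\dots,3$. A trilinear coupling of total charge $n$ has the size
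\begin{equation}
\label{eq:size}
\lambda\sim\begin{cases}
\theta^{n}& n=0,1,2,\dots\\
(m_{3/2}/M_P)\,\theta^{|n|}& n=-1,-2,\dots\\
0& n\notin\mathbb Z\,,
\end{cases}
\end{equation}
where the second line comes from the K\"ahler potential \cite{GM}. Bilinear couplings have an extra factor $M_P$. Scalar masses are of order $m_{3/2}$.

Let $Y$ be the hypercharge, with $Y_{H_u}=1/2$, and define the shifted charges $\bar f=f-2H_uY_f$. The shift leaves the charge of every gauge invariant operator unchanged. We write $\equiv$ for equality modulo integers. Our assumptions, which are those of Ref.~\cite{ARZ}, are the following.
\begin{itemize}
\item The charges reproduce the charged fermion masses and the quark mixing, as recalled in the Appendix. In particular $n_0=-1$, and the quark Yukawa couplings and the diagonal charged lepton ones have integer charges.
\item The mixed anomalies cancel by the Green-Schwarz mechanism \cite{GS} with canonical gauge unification.
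\item The neutralino $\chi$ is the lightest superpartner, and no field or condensate with $\bar f\notin\mathbb Z$ has an expectation value.
\item All charges obey $|f|<10$. This is used only to estimate lifetimes.
\end{itemize}
The flavon and both Higgs doublets have integer $\bar f$. The transformation
\begin{equation}
\label{eq:g}
g=\exp(2\pi i\bar H)
\end{equation}
is therefore unbroken, to all orders in $\theta$, in supersymmetry breaking and in the loop expansion. The Yukawa couplings give
\begin{equation}
\label{eq:bar}
\bar Q_i\equiv-\bar u_i\equiv-\bar d_i\equiv a/3\,,\qquad \bar L_i=n_i\equiv-\bar l_i\,,
\end{equation}
where $a=3Q_3-H_u$. Thus $g$ acts on hadrons only through their baryon number $\sB$.

We now impose neutrino oscillations. The charged leptons are nondegenerate, so each is an eigenstate of $g$, and their eigenvalues are the three phases $e^{2\pi in_i}$. An appearance experiment observes the sequence $\pi^+\to\mu^+\nu$, $\nu n\to\ell^-p$, whose net effect is $\pi^+n\to\mu^+\ell^-p$. This conserves $g$ only if $\ell$ and $\mu$ have the same eigenvalue. Appearance has been observed for $\ell=e$ \cite{T2K} and for $\ell=\tau$ \cite{OPERA}, so
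\begin{equation}
\label{eq:univ}
n_1\equiv n_2\equiv n_3\equiv b\,.
\end{equation}
That mixing forbids unbroken horizontal symmetries is a familiar idea \cite{LNS,LT}. In this form the argument does not depend on how the neutrino masses arise, so radiative masses or sterile states cannot evade it.

By Eq.~(\ref{eq:bar}), the charge of $\lambda_{ijk}$ is $\equiv n_i+n_j-n_k$. Suppose that this coupling is allowed and that no $n_i$ is an integer, as in the classes ($ii$)--($iv$) of Ref.~\cite{ARZ}. Then $n_k\equiv n_j$ would give $n_i\equiv0$, and $n_k\equiv n_i$ would give $n_j\equiv0$. Hence flavor $k$ has an eigenvalue of $g$ different from those of the other two, and cannot oscillate into either. {\it Every model with a coupling $\lambda_{ijk}$ and no allowed bilinear $\mu_i$ is excluded by neutrino oscillations.} For example, the $\lambda_{231}$ model with $n_i=(7/3,-19/3,-25/3)$ of Ref.~\cite{ARZ} forbids $\nu_\mu\to\nu_e$ exactly.

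Once Eq.~(\ref{eq:univ}) holds we also have $S_r\equiv-b$. Assigning lepton number $\sL=-1$ to $\widehat S_r$, we obtain $g=\exp[2\pi i(a\sB+b\sL)]$. The non-Abelian anomaly coefficients are insensitive to the hypercharge shift, so
\begin{equation}
\label{eq:A23}
A_3=\sum_i(2Q_i+u_i+d_i)\equiv0\,,\qquad
A_2=\sum_i(3Q_i+L_i)+n_0\equiv3(a+b)\,.
\end{equation}
The Green-Schwarz condition $A_2=A_3$ gives
\begin{equation}
\label{eq:GS}
3(a+b)\equiv0\,,
\end{equation}
which also means that standard model instantons respect $g$.

The neutralino is a fermion and is neutral under $g$. Its decay products contain an odd number of fermions and form a color singlet. Their integer quantum numbers $(\sB,\sL)$ must therefore satisfy
\begin{equation}
\label{eq:rule}
\sB+\sL\ \text{odd}\,,\qquad a\sB+b\sL\equiv0\,.
\end{equation}
The same conditions select the allowed R-parity violating operators of any dimension. A state or operator with these quantum numbers contains at least $3|\sB|+|\sL|$ quark and lepton fields. The only candidates with fewer than five such fields are
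\begin{equation}
\label{eq:three}
(\sB,\sL)=(0,\pm1)\,,\quad(0,\pm3)\,,\quad(\pm1,0)\,.
\end{equation}
They require $b\equiv0$, $3b\equiv0$ and $a\equiv0$, respectively. By Eq.~(\ref{eq:GS}), all three require $3b\equiv0$. If $b$ is rational, let $q$ be its denominator in lowest terms. The following cases exhaust the possibilities.
\begin{enumerate}[($i$)]
\item {\it $q$ even, or $b$ irrational: the neutralino is stable.} Write $a\sB+b\sL=(a+b)\sB+b(\sL-\sB)$ and multiply by three. Equations~(\ref{eq:GS}) and (\ref{eq:rule}) give $3(\sL-\sB)\,b\equiv0$. Since $3(\sL-\sB)$ is odd, a decay requires $b$ to be rational with $q$ odd.

\item {\it $q=1$: the neutralino decays too fast.} All three bilinears $\mu_i$ are allowed. Since $|n_i|\le|L_i|+|H_u|<20$, we have $\mu_i/\mu_0\gtrsim\theta^{18}\simeq10^{-12}$. DM requires $\mu_i/\mu_0\lesssim10^{-23}$ \cite{Huber}. This is the case excluded in Ref.~\cite{ARZ}.

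\item {\it $q\ge5$ and odd: the decay is unobservable.} None of the channels in Eq.~(\ref{eq:three}) is open. Every R-parity violating operator has at least five matter superfields and is suppressed by at least $M_P^{-2}$. Integrating out superpartners of mass $\tilde m\gtrsim m_\chi$ leaves operators with six or more fermions, the lowest having a coefficient $\lesssim M_P^{-2}\tilde m^{-3}$. Even without the phase space suppression,
\begin{equation}
\label{eq:long}
\tau_\chi\gtrsim\frac{M_P^4}{m_\chi^5}\simeq2\times10^{34}\ \text{s}\,\left(\frac{\text{TeV}}{m_\chi}\right)^5.
\end{equation}

\item {\it $q=3$: three-body decays are allowed and bilinears are not.} Now $3a\equiv0$, so there are three symmetries, which are the three trialities of Ref.~\cite{LT}. They are listed in Table~\ref{tab:tri}. The channel $(0,\pm3)$ is always open. Its three leptons have the same lepton number and zero total electric charge, so all of them are neutrinos. The hadronic channel $(\pm1,0)$ is open only for $a\equiv0$.
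\end{enumerate}

\begin{table}[t]
\centering
\begin{tabular}{lccc}\hline
 & conserved mod 3 & renormalizable R-odd terms & three-body decays\\\hline
$a\equiv0$ & $\sL$ & $\widehat S\widehat S\widehat S$, $\widehat u\widehat d\widehat d$ & $3\nu$, three quarks\\
$a\equiv-b$ & $\sB-\sL$ & $\widehat S\widehat S\widehat S$ & $3\nu$\\
$a\equiv b$ & $\sB+\sL$ & $\widehat S\widehat S\widehat S$ & $3\nu$\\\hline
\end{tabular}
\caption{The three cases with $b\equiv\pm1/3$. The last one is matter triality.}
\label{tab:tri}
\end{table}

A Majorana neutrino mass has $(\sB,\sL)=(0,\pm2)$ and needs $2b\equiv0$, that is, $q=1$ or $q=2$. With Majorana neutrinos, a neutralino that is the DM is therefore exactly stable. {\it An observable decay of TeV-scale neutralino DM requires $n_i\equiv\pm1/3$, with the same sign for all $i$, and Dirac neutrinos.}

For moderate scalar masses only one channel survives. The neutrino mass $m_3\simeq0.05$~eV corresponds to
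\begin{equation}
\label{eq:y}
y\simeq\frac{m_3}{174\ \text{GeV}\,\sin\beta}\simeq3\times10^{-13}\simeq\theta^{19}\,.
\end{equation}
For $m_{3/2}\lesssim10^5$~GeV the K\"ahler potential gives only $y\lesssim10^{-14}$. Some $n_i+S_r$ must then be $19\pm1$, and so some $n_i$ exceeds 8. The lepton mixing angles scale as $\theta^{|n_i-n_j|}$, so the $n_i$ differ by at most two and all lie between 6 and 20. If $a\equiv0$, the charge $x+(N-1)/3$ of $\lambda''_{323}$ is then a positive integer no larger than 22, and $\lambda''_{323}\gtrsim3\times10^{-15}$.

Let $g_\chi$ be the effective neutralino coupling to the top squark. It is of order one for a bino or a Higgsino, and $g_\chi\gtrsim10^{-4}$ for a wino, through mixing. The four-fermion coupling $G\sim g_\chi\lambda''_{323}/m_{3/2}^2$ and the three-body rate in Eq.~(\ref{eq:rate}) below give $\tau_\chi\lesssim10^{15}g_\chi^{-2}(\text{TeV}/m_\chi)^5$~s. This is far below the limit on hadronic decays. {\it For $m_{3/2}\lesssim10^5$~GeV, an observable decay of TeV-scale neutralino DM must be into three neutrinos.} For heavier scalars this argument does not exclude the hadronic channel.

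\section{Neutralino dark matter decaying into three neutrinos}
\label{sec:decay}

From now on $q=3$ and $a\not\equiv0$. An R-parity violating operator of dimension five or less has at most four superfields in $W$, or three in the K\"ahler potential. By Eq.~(\ref{eq:three}) it must contain three leptonic fields of equal lepton number. Hypercharge and $SU(2)$ invariance leave only $\widehat S\widehat S\widehat S$. All other R-parity violating operators are suppressed by $M_P^{-2}$ and give partial lifetimes above the bound~(\ref{eq:long}). The decay is thus governed by $\kappa$, which reaches the MSSM through the neutrino Yukawa coupling.

We use two-component fermions and write the bino, wino and up-type Higgsino as $Z_B\chi$, $Z_W\chi$ and $Z_u\chi$, plus heavier states. The scalar potential contains the mixing $\Delta_{ir}\tilde\nu_i\tilde S_r+\text{h.c.}$, with $\Delta\sim m_\nu m_{3/2}$. Mass terms $\tilde S\tilde S$ and $\tilde\nu\tilde\nu$ are forbidden by $g$. Integrating out $\tilde\nu$ at first order in $y$ gives
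\begin{align}
\mathcal L&=-m_{\tilde S}^2|\tilde S_r|^2-\left[\tilde S_r\left(\eta_{ir}\,\nu_i\chi+\tfrac12\kappa_{rst}S_sS_t\right)+\text{h.c.}\right],\nonumber\\
\eta_{ir}&=Z_u\,y_{ir}-\frac{g_2Z_W-g'Z_B}{\sqrt2}\,\frac{\Delta_{ir}}{m_{\tilde\nu}^2}\,.
\label{eq:eta}
\end{align}
For nonuniversal scalar masses, $m_{\tilde\nu}^{-2}$ and $m_{\tilde S}^{-2}$ become inverse mass matrices. For $m_{\tilde S}\gg m_\chi$ we can also remove $\tilde S$, which gives
\begin{equation}
\label{eq:G}
\mathcal L_{\rm eff}=\tfrac12G_{ist}\,(\nu_i\chi)(\bar S_s\bar S_t)+\text{h.c.}\,,\qquad
G_{ist}=\frac{1}{m_{\tilde S}^2}\sum_r\eta_{ir}\kappa^*_{rst}\,.
\end{equation}
The neutralino decays into $\bar\nu_iS_sS_t$ and into the conjugate state, that is, into one active and two sterile neutrinos.

Let $p$, $k$ and $k_{1,2}$ be the momenta of $\chi$, the active neutrino and the two singlets. Let $z$ and $z_1$ be the energies of the active neutrino and of one singlet, in units of $m_\chi/2$. The squared amplitude, summed over spins, is
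\begin{equation}
|G_{ist}|^2(2p\cdot k)(2k_1\cdot k_2)=|G_{ist}|^2m_\chi^4\,z(1-z)\,.
\end{equation}
The phase space is $m_\chi^2\,dz\,dz_1/(128\pi^3)$, with $1-z<z_1<1$. We include $1/(2m_\chi)$, a factor $1/2$ for the spin average, a factor $1/2$ for the sum over ordered pairs $(s,t)$, and a factor 2 for the conjugate channel. The result is
\begin{equation}
\label{eq:rate}
\Gamma_\chi=\frac{m_\chi^5}{6144\,\pi^3}\sum_{i,s,t}|G_{ist}|^2\,,\qquad
\frac1{\Gamma_\chi}\frac{d\Gamma_\chi}{dz}=12z^2(1-z)\,.
\end{equation}

For a Higgsino, $|Z_u|^2=1/2$ and $|G|^2=|y\kappa|^2/(2m_{\tilde S}^4)$. Suppose that $\kappa_{333}$ dominates in the neutrino mass basis and that $\sin\beta\simeq1$. With $\theta^{16}=3.0\times10^{-11}$ we find
\begin{equation}
\label{eq:tau}
\tau_\chi\simeq2\times10^{28}\ \text{s}\,
\left(\frac{\theta^{16}}{|\kappa_{333}|}\right)^2
\left(\frac{0.05\ \text{eV}}{m_3}\right)^2
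\left(\frac{m_{\tilde S}}{10\ \text{TeV}}\right)^4
\left(\frac{1.1\ \text{TeV}}{m_\chi}\right)^5 .
\end{equation}

The small value of $\kappa$ is not an independent choice. Assume that all neutrino Yukawa couplings come from the superpotential, so that $n_i+S_r\ge n_y$ for all $i$ and $r$, with $n_y=19$ by Eq.~(\ref{eq:y}). We show in the Appendix that the anomaly conditions and $d_1<10$ imply $\min_in_i\le43/3$. Hence $S_r\ge n_y-43/3$, and every entry of $\kappa$ has charge
\begin{equation}
\label{eq:bound}
n_\kappa=S_r+S_s+S_t\ \ge\ 3n_y-43=14\,.
\end{equation}
For the reference masses in Eq.~(\ref{eq:tau}), the lifetime is then of order $10^{25}$~s or longer. Even $n_y=18$ leaves it at about $10^{21}$~s or longer. The bound on the charges that makes bilinear models too short lived here makes the neutralino long lived.

\subsection{Explicit models and their signals}
\label{sec:models}

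We take three singlets and equal charges $n_i=n$, which gives large, anarchic lepton mixing \cite{HMW}. Equation~(\ref{eq:a}) then reads $a\equiv1/3-n$. The choice $n\equiv1/3$ allows $\lambda''$ and is the one made in Ref.~\cite{Florez}. The other choice, $n\equiv2/3$, gives $a\equiv b$ and hence matter triality. Table~\ref{tab:models} shows two such models. Both satisfy all the mixed anomaly conditions and $|f|<10$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{ccccccccccccc}\hline
 &$x$&$n_i$&$H_u$&$H_d$&$Q_3$&$u_3$&$d_3$&$L_i$&$l_3$&$S_{1,2}$&$S_3$&$\max|f|$\\\hline
A&$1$&$\frac{41}{3}$&$\frac{199}{40}$&$-\frac{239}{40}$&$-\frac{643}{360}$&$-\frac{287}{90}$&$\frac{1577}{180}$&$\frac{1043}{120}$&$-\frac{103}{60}$&$\frac{19}{3}$&$\frac{16}{3}$&$9.76$\\
B&$2$&$-\frac73$&$-\frac{301}{135}$&$\frac{166}{135}$&$\frac{599}{405}$&$\frac{304}{405}$&$-\frac{287}{405}$&$-\frac{14}{135}$&$\frac{118}{135}$&$\frac43$&$\frac43$&$5.87$\\\hline
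\end{tabular}
\caption{$H$--charges of two models with Dirac neutrinos and a decaying neutralino. The lighter families follow from Eq.~(\ref{eq:diff}), with $l_i=l_3+e_i$.}
\label{tab:models}
\end{table}

In model A every row of $y$ scales as $\theta^{19}(\theta,\theta,1)$. This gives $m_3\sim0.06$~eV and $m_{1,2}\lesssim0.01$~eV, in agreement with the two measured mass splittings. The largest cubic coupling is $\kappa_{333}\sim\theta^{16}$, and each index 1 or 2 costs a factor $\theta$. For $m_{3/2}\sim10$~TeV the parameter $\mu_0\sim\theta m_{3/2}$ lies in the TeV range, so the lightest superpartner can be a Higgsino. Its lifetime is given by Eq.~(\ref{eq:tau}), up to corrections of relative order $\theta^2$, and is about $2\times10^{28}$~s.

In model B the neutrino Yukawa couplings have charge $-1$ and come from the K\"ahler potential, a mechanism known from Refs.~\cite{AH,Wells}. Then $y\sim\theta m_{3/2}/M_P$, and Eq.~(\ref{eq:y}) fixes $m_{3/2}\sim3\times10^6$~GeV. The ratio $m_2/m_3$ is left to the order one coefficients. We take the lightest superpartner to be a gaugino of a few TeV, as in Ref.~\cite{Wells}. Both terms in Eq.~(\ref{eq:eta}), and the K\"ahler corrections to them, are then of order $\eta\sim g_2m_3/m_{3/2}\sim10^{-17}$. With $\kappa_{rst}\sim\theta^4$ we get $G\sim3\times10^{-33}$~GeV$^{-2}$. Summing over the nine pairs $(s,t)$ gives
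\begin{equation}
\tau_\chi\sim10^{28}\ \text{s}\,\left(\frac{3\ \text{TeV}}{m_\chi}\right)^5 .
\end{equation}
Four-body modes with an extra $h$, $Z$ or $W$ are of relative order $m_\chi^2/(16\pi^2v^2)$ at most, with $v=246$~GeV. They do not change this estimate at a few TeV.

Both models also protect the proton. A baryon number violating operator of dimension five or less has three quark superfields and at most one other field. Conservation of $\sB+\sL$ modulo three requires that field to be a lepton with $\sL=-\sB$. In the superpotential this leaves $\widehat Q\widehat Q\widehat Q$ times a lepton singlet, or three antiquark singlets times $\widehat L$, and neither is $SU(2)$ invariant. Nucleon decay amplitudes are thus suppressed by $M_P^{-2}$, giving lifetimes $\gtrsim M_P^4/m_p^5\sim10^{42}$~yr. The modes $p\to e^+\pi^0$ and $p\to K^+\bar\nu$, neutron-antineutron oscillations and neutrinoless double beta decay are exactly forbidden.

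The astrophysical signal is a neutrino spectrum that peaks at $E=m_\chi/3$. By Eq.~(\ref{eq:rate}) the active neutrino carries on average 30\% of the rest energy, and the remainder goes into sterile states. In model A we have $G_{i33}/G_{333}\sim\theta^2$ for $i=1,2$. The prompt neutrino is therefore the heaviest mass eigenstate with probability $1-O(\theta^4)$, and its electron flavor fraction is close to $|U_{e3}|^2\simeq2\%$. Photons and charged particles arise only when an electroweak boson is emitted. Both lifetimes are comparable to the limits on photon-rich channels \cite{Blanco}, and so lie above the weaker limits on neutrino channels \cite{Arguelles}. We have not recomputed those limits for the three-body spectrum. Lowering $m_{\tilde S}$ to 3~TeV in model A brings the lifetime down to about $2\times10^{26}$~s.

\section{Conclusions}
\label{sec:summary}

We have classified neutralino decays in supersymmetric models with an anomalous $U(1)_H$ and one flavon, for operators of any dimension and with neutrino oscillations imposed. The purely trilinear leptophilic models of Ref.~\cite{ARZ} are excluded. Among the remaining charge assignments, only those with bilinear charges $n_i\equiv\pm1/3$ allow an observable decay of TeV-scale neutralino DM. They require Dirac neutrinos, so an observation of neutrinoless double beta decay would imply that neutralino DM is exactly stable in this framework.

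The surviving class is not empty. We gave models with 10~TeV and with PeV scalars in which one symmetry sets the fermion masses, protects the proton and yields a decay into three neutrinos with a lifetime near $10^{28}$~s. For neutrino Yukawa couplings that come from the superpotential, the long lifetime follows from Eq.~(\ref{eq:bound}).

These models do not explain the cosmic-ray positron excess. We have also not studied the relic abundance, direct detection or flavor constraints, which depend on the R-parity conserving spectrum. A second flavon or a condensate with fractional charge would break $g$, and such theories lie outside our classification.

\appendix
\section{Anomaly conditions and $H$--charges}
\label{sec:app}

The charged fermion masses and the quark mixing fix \cite{Mira,ARZ}
\begin{gather}
Q_i=Q_3+(3,2,0)\,,\qquad u_i=u_3+(5,2,0)\,,\qquad d_i=d_3+(1,0,0)\,,\nonumber\\
Q_3+u_3+H_u=0\,,\qquad Q_3+d_3+H_d=x\,,\qquad L_i+l_i+H_d=x+e_i\,,
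\label{eq:diff}
\end{gather}
where $e_i=(5,2,0)$. Define $A_1=2\,\text{Tr}\,Y^2H$ and $A_Y=\text{Tr}\,YH^2$. The Green-Schwarz conditions are $A_3=A_2=\frac35A_1$ and $A_Y=0$. The singlets enter none of them. As in Ref.~\cite{ARZ}, we do not impose the cubic and gravitational conditions, which depend on the hidden sector.

The identity
\begin{equation}
A_1+A_2-\tfrac83A_3=2\sum_i(L_i+l_i-Q_i-d_i)+2n_0=2+2n_0
\end{equation}
fixes $n_0=-1$. Equation~(\ref{eq:A23}) then gives $A_3=3(x+7)$ and $A_2=3a+N+14$, so that
\begin{equation}
\label{eq:a}
a=\tfrac13(3x+7-N)\,.
\end{equation}
With $s=x+1$, the shifted charges are
\begin{equation}
\bar H_u=0\,,\quad\bar H_d=-1\,,\quad\bar Q_3=-\bar u_3=\frac a3\,,\quad\bar d_3=s-\frac a3\,,\quad\bar L_i=n_i\,,\quad\bar l_i=s+e_i-n_i\,.
\end{equation}
In particular, the charge of $\lambda''_{323}$ is $2s-a=x+(N-1)/3$.

Since $\text{Tr}\,Y^3=0$, we have $A_Y=\text{Tr}\,Y\bar H^2+2H_uA_1$, with $A_1=5(x+7)$. Using Eq.~(\ref{eq:a}) in the last step,
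\begin{align}
\text{Tr}\,Y\bar H^2&=\bar H_u^2-\bar H_d^2+\sum_i\left(\bar Q_i^2-2\bar u_i^2+\bar d_i^2-\bar L_i^2+\bar l_i^2\right)\nonumber\\
&=(12-2s)a+6s^2+16s-16-2\sum_i(s+e_i)n_i\nonumber\\
&=4s^2+\tfrac{76}{3}s-\sum_i\left(\tfrac43s+4+2e_i\right)n_i\,.
\end{align}
The condition $A_Y=0$ gives
\begin{equation}
\label{eq:Hu}
H_u=\frac{(2x+23)n_1+(2x+14)n_2+(2x+8)n_3-2(x+1)(3x+22)}{15(x+7)}\,,
\end{equation}
together with $Q_3=(a+H_u)/3$ and $L_i=n_i-H_u$. This agrees with the solution in Ref.~\cite{ARZ} and yields Table~\ref{tab:models}.

Finally, $d_1=x+2+(2H_u-a)/3$, that is,
\begin{equation}
d_1=x+2+\frac{(3x+27)n_1+(3x+21)n_2+(3x+17)n_3-(9x^2+80x+111)}{15(x+7)}\,.
\end{equation}
The coefficients of the $n_i$ are positive, so $d_1<10$ implies
\begin{equation}
\min_in_i<\frac{951+95x-6x^2}{9x+65}\,.
\end{equation}
For $x=0,1,2,3$ the right-hand side is $14.63$, $14.05$, $13.46$ and $12.85$. All four values are below $44/3$. When $3n_i$ is an integer it follows that $\min_in_i\le43/3$, as used in Eq.~(\ref{eq:bound}).

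\end{document}
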